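\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\title{Uniqueness of tangent flows at smooth minimal cones:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fang and Han showed that a multiplicity-one minimal cone with smooth link is
the only tangent flow of a mean curvature flow at any point where it occurs,
provided it satisfies strict Hardy stability, radial Gaussian nonresonance,
and weighted stationary rigidity. We give a short proof under the same
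hypotheses. It rests on one weighted pointwise estimate for the support
function and the mean curvature, and it uses no family of reference cones.
The polynomial convergence rates follow as well.
\end{abstract}
{\small\tableofcontents}

\section{Introduction}
\subsection{Main theorem}
A family of hypersurfaces $M_t\subset\R^{m+1}$ moves by mean curvature if
\[
\partial_tX=\mathbf H .
\]
By Huisken's monotonicity formula \cite{Huisken}, parabolic blowups about a
spacetime point subconverge to self-similarly shrinking flows, called tangent
flows. Different subsequences could a priori have different limits. The
uniqueness problem is to rule this out.

For smooth models of multiplicity one, uniqueness was proved by Schulze
\cite{Schulze} for compact shrinkers, by Colding--Minicozzi \cite{CM} for
round cylinders, and by Chodosh--Schulze \cite{CS} and Lee--Zhao \cite{LZ} for
asymptotically conical shrinkers. These proofs use \L{}ojasiewicz
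inequalities, which Simon \cite{Simon} brought to the study of tangent cones
of minimal submanifolds.

Singular models also occur: Vel\'azquez \cite{Velazquez} constructed flows
whose tangent flow is a Simons cone. For minimal cones with smooth link,
Stolarski \cite{Stolarski} proved uniqueness when the mean curvature stays
bounded. Lotay--Schulze--Sz\'ekelyhidi \cite{LSS} and Li--Sz\'ekelyhidi
\cite{LiSz} treated classes of special Lagrangian cones in Lagrangian mean
curvature flow. Fang--Han \cite{FH1} recently proved uniqueness for
hypersurface flows with no curvature bound, under three conditions on the
cone. Their sequel \cite{FH2} treats cylinders over cones. The purpose of
this paper is to give a simpler proof of the main theorem of \cite{FH1}.

\paragraph{Main result.}
Fix $m\ge3$, and let $\C\subset\R^{m+1}$ be the cone over a smooth closed
connected minimal hypersurface $\Sigma$, embedded and two-sided in $S^m$.
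Write $|\C|$ for its multiplicity-one varifold, and $V_\ell$ for the image of
a varifold $V$ under $X\mapsto X/\ell$. Let $\mu_0\le\mu_1\le\cdots$ be the
eigenvalues of $-\Delta_\Sigma-|A_\Sigma|^2$, with orthonormal eigenfunctions
$\phi_j$. The conditions of \cite{FH1} are the following.
\begin{itemize}
\item[(S1)] \textbf{Strict Hardy stability.} $\mu_0>-(m-2)^2/4$.
\item[(S2)] \textbf{Radial Gaussian nonresonance.} No $\mu_j$ equals
$(1-2k)(m-1-2k)$ for an integer $k$ with $1\le k<m/4$.
\item[(S3)] \textbf{Weighted stationary rigidity.} If $V\ne0$ is a stationary
integral $m$-varifold with bounded area ratios, $V_\ell\to|\C|$ as
$\ell\to\infty$, and
\[
\int\frac{\dist(X,\C)^2}{1+|X|^2}\dd\|V\|<\infty,
\]
then $V=|\C|$.
\end{itemize}

\begin{thm}[Uniqueness of tangent flows {\cite[Theorem~1.1]{FH1}}]
\label{thm:main}
Assume \textup{(S1), (S2), and (S3)}. Consider a smooth mean curvature flow
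$(M_t)_{t<T}$ of embedded hypersurfaces without boundary, proper in space and
in spacetime, such that
\begin{equation}\label{eq:area}
\mathcal H^m(M_t\cap B_R(x))\le\Lambda R^m
\qquad(t<T,\ x\in\R^{m+1},\ R>0).
\end{equation}
If the static cone $\C$ with multiplicity one is a tangent flow at $(x_0,T)$,
then it is the only tangent flow at $(x_0,T)$.
\end{thm}

Uniqueness is meant in the original coordinates, not up to rotation. By
\cite[Section~5]{FH1}, the hypotheses hold for all quadratic cones of
dimension $m\ge7$.

To state the convergence rate, we introduce the \textbf{rescaled flow}, its
normal velocity, and the Gaussian weight:
\[
N_s:=e^{s/2}(M_{T-e^{-s}}-x_0),\qquad
\Phi:=\mathbf H+\tfrac12X^\perp,\qquad
\rho:=(4\pi)^{-m/2}e^{-|X|^2/4}.
\]
We put
\[
F(N):=\int_N\rho,\qquad G(N)^2:=\int_N|\Phi|^2\rho,\qquad
E(s):=F(N_s)-F(\C),
\]
and we measure closeness to the cone by
\[
d(N):=\sup\Bigl\{\Bigl|\int_N\varphi\rho-\int_\C\varphi\rho\Bigr|:
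\varphi\in C_c^1(\R^{m+1}),\ |\varphi|\le1,\ |D\varphi|\le1\Bigr\}.
\]

\begin{thm}[Finite length and convergence rate]\label{thm:rate}
In the setting of Theorem~\ref{thm:main}, there exist $\theta\in(0,1/2)$,
$s_0$ and $C$ such that, for $s\ge s_0$,
\[
d(N_s)+\int_s^\infty G(N_\sigma)\dd\sigma\le CE(s)^\theta,\qquad
E(s)\le C(1+s-s_0)^{-1/(1-2\theta)}.
\]
\end{thm}

This recovers the length and decay bounds of \cite[Theorem~1.3]{FH1}. That
theorem also bounds a power of $E(s)$ by $E(s)-E(s+2)$. We neither use nor
reprove this discrete inequality. Our main estimate also gives
\cite[Corollary~1.4]{FH1} for shrinkers with a uniform area bound.

\begin{cor}\label{cor:rigidity}
A nonflat cone satisfying \textup{(S1), (S2), and (S3)} is not a
multiplicity-one limit of smooth properly embedded self-shrinkers with
uniformly bounded area ratios.
\end{cor}

\subsection{Strategy and organization}
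The proof in \cite{FH1} estimates the Gaussian $L^2$ distance from $N_s$ to a
cone. Since the link can move, that cone has to be fitted within a family of
possibly nonminimal cones. One must then invert the Gaussian Jacobi operator
modulo its kernel, exclude concentration of the distance at the vertex and at
infinity, and compare distances backward in time. We avoid these steps by
estimating a different quantity in a different norm.

\paragraph{(A) The conical defect.}
On a hypersurface with unit normal $n$, write $r:=|X|$, $\mathbf H=Hn$ and
$w:=\langle X,n\rangle$. Away from the origin, define the \textbf{conical
defect}
\begin{equation}\label{eq:Q}
Q:=\min\bigl\{1,\ r^{-1}|w|+|\nabla w|+r|H|\bigr\}.
\end{equation}
It is invariant under dilations, vanishes on every minimal cone, and involves
no reference cone. Along the flow, $(w,H)$ solves a linear parabolic system.

\paragraph{(B) The weighted estimate.}
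For a rescaled flow starting at $s=0$, set
\begin{equation}\label{eq:delta}
\delta(s)^2:=e^{-s}+\int_0^se^{\sigma-s}G(N_\sigma)^2\dd\sigma .
\end{equation}
Proposition~\ref{prop:weighted} states that, as long as $d(N_s)$ stays small,
\[
Q\le C\delta(s)\,(r^{-a}+r)\quad\text{on all of }N_s\setminus\{0\},
\]
where $a$ is slightly larger than $m/2$. We prove it by blowing up at a point
where the ratio of the two sides is largest. If that point approaches the
vertex, (S3) shows that the blowup is still $\C$. The normalized support
functions then converge to a solution of a linear equation on $\C$, which
vanishes by (S1) and (S2). Since we normalize at a point, there is no
concentration to exclude.

\paragraph{(C) Finite length.}
The weighted estimate shows that the slice $N_s\cap S^m$ has mean curvature
$O(\delta)$ in the sphere. It also shows that the area of this slice
determines $F(N_s)$ up to $O(\delta^2+G^2)$. Simon's inequality on the compact
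link then gives, for $Y:=E+\delta^2/2$,
\[
Y^{1-\theta}\le C(G^2+\delta^2)^{1/2},\qquad\text{while}\qquad
Y'=-\tfrac12(G^2+\delta^2).
\]
The classical \L{}ojasiewicz argument, as in \cite{Simon,Schulze}, now gives
finite length.

\paragraph{Relation to earlier work.}
No result of \cite{FH1,FH2} is used in the proofs, but two ideas come from
\cite{FH1}. The first is to apply (S3) to a stationary limit at a shrinking
scale; a similar use of decay rigidity appears in \cite{LiSz}. The second is
to compute $F$ by a radial first variation: our identity \eqref{eq:radial} is
a sharp-cutoff form of the one in \cite[Section~2.3]{FH1}. A scale selection
ending in either a stationary varifold or a Jacobi field is used in
\cite{FH2}, for the distance to a fitted cylinder. Proving weighted supremum
estimates by blowup is standard in gluing constructions; see for example
\cite{MP}. The evolution of the support function was exploited by Smoczyk
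\cite{Smoczyk}. Our limiting equation is the eigenvalue equation satisfied by
the mean curvature of a shrinker \cite{CMgeneric}, and we solve it by
separation of variables as in \cite{CHS,Velazquez}.

\paragraph{Organization.}
Section~\ref{sec:prelim} states the theorems of Allard, White and Simon that
we quote, and proves a Liouville lemma and an area estimate.
Section~\ref{sec:weighted} proves the weighted estimate.
Section~\ref{sec:proofs} deduces the results stated above.

\section{Preliminary estimates}\label{sec:prelim}
From now on we assume (S1), (S2), and (S3). We put
\[
\nu_j:=\sqrt{(m-2)^2/4+\mu_j}>0,\qquad \gamma_j^\pm:=-(m-2)/2\pm\nu_j,
\]
and we fix an exponent $a$ with
\begin{equation}\label{eq:a}
m/2<a<m/2+\min\{1,\nu_0\}.
\end{equation}
In particular, $\gamma_j^-<1-a<\gamma_j^+$ for all $j$.

All hypersurfaces other than $\C$ and those of $S^m$ are smooth, properly
embedded and without boundary, and satisfy the area bound in \eqref{eq:area}.
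All flows are smooth and spacetime proper. Unless indicated otherwise,
constants depend only on $\C$, $\Lambda$ and $a$. The notation $N_i\to\C$
means that the area measures converge as Radon measures.

\subsection{Gaussian first variation and compactness}
Summing the area bound over dyadic annuli gives
\begin{equation}\label{eq:moments}
\int_Nr^p\rho\le C_p\qquad(p>-m).
\end{equation}
In particular, Gaussian tails are uniformly small. By the Arzel\`a--Ascoli
theorem, $N_i\to\C$ is therefore equivalent to $d(N_i)\to0$, and it implies
$F(N_i)\to F(\C)$. Along a rescaled flow, every $\varphi\in C_c^1(\R^{m+1})$
satisfies
\[
\frac{\mathrm d}{\mathrm ds}\int_{N_s}\varphi\rho
=\int_{N_s}\bigl(\langle D\varphi,\Phi\rangle-\varphi|\Phi|^2\bigr)\rho .
\]
Letting $\varphi$ increase to $1$ through squares of cutoff functions gives
Huisken's formula
\begin{equation}\label{eq:huisken}
E(s_1)-E(s_2)=\int_{s_1}^{s_2}G(N_s)^2\dd s .
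\end{equation}
Applying Cauchy--Schwarz instead gives
\begin{equation}\label{eq:transport}
|d(N_{s_2})-d(N_{s_1})|\le\int_{s_1}^{s_2}\bigl(CG(N_s)+G(N_s)^2\bigr)\dd s .
\end{equation}

We recall two classical theorems.

\smallskip\noindent
\emph{Allard's compactness theorem} \cite[Theorem~6.4]{Allard}. A sequence of
integral varifolds with locally uniformly bounded mass and first variation
has a subsequence converging to an integral varifold.

\smallskip\noindent
\emph{White's local regularity theorem} \cite{White}, with the derivative
estimates of \cite{EH}. Write
$F_{x,\tau}(M):=(4\pi\tau)^{-m/2}\int_Me^{-|X-x|^2/4\tau}$. There is
$\varepsilon_W=\varepsilon_W(m)>0$ with the following property. Suppose a mean
curvature flow on $[t_0-2\sigma^2,t_0]$ satisfies
\begin{equation}\label{eq:white}
F_{x,\tau}(M_{t-\tau})\le1+\varepsilon_W
\qquad\bigl(x\in B_\sigma(y),\ t_0-\sigma^2<t\le t_0,\ 0<\tau\le\sigma^2\bigr).
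\end{equation}
Then $|\nabla^kA|\le C_{k,m}\sigma^{-k-1}$ in
$B_{\sigma/2}(y)\times(t_0-\sigma^2/4,t_0]$ for every $k\ge0$.

\begin{lem}\label{lem:regularity}
Let $(M^i_t)_{-b\le t\le0}$ be mean curvature flows with $M_t^i\to\C$ for
almost every $t$. Then they converge smoothly and with multiplicity one to the
static cone on compact subsets of $(\R^{m+1}\setminus\{0\})\times(-b,0]$.
\end{lem}
\begin{proof}
Fix $y\ne0$ and $t_0\in(-b,0]$. Since $\C$ is smooth away from the origin, for
small $\sigma$ we have $F_{x,\tau}(\C)\le1+\varepsilon_W/2$ whenever
$x\in B_\sigma(y)$ and $\tau\le2\sigma^2$. Choose such a $\sigma$ for which
$t_1:=t_0-2\sigma^2>-b$ is a time of convergence. For $x,t,\tau$ as in
\eqref{eq:white}, monotonicity gives
\[
F_{x,\tau}(M^i_{t-\tau})\le F_{x,t-t_1}(M^i_{t_1})
\longrightarrow F_{x,t-t_1}(\C).
\]
The convergence is uniform because $\sigma^2<t-t_1\le2\sigma^2$. So
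\eqref{eq:white} holds for large $i$, and the flows subconverge smoothly near
$(y,t_0)$, up to and including time $t_0$. The area measure of any such limit,
counted with multiplicity, is continuous in $t$. It agrees with that of $\C$
for almost every $t$, and hence for every $t$.
\end{proof}

\subsection{The support function and the Jacobi operator}
We use the convention $A(u,v)=-\langle D_un,v\rangle$, so that
$H=\operatorname{tr}A$, and we write $J:=\Delta+|A|^2$. Differentiating $w$
twice and using the Codazzi equation, we have on every hypersurface
\begin{equation}\label{eq:elliptic}
\nabla w=-A(X^\top,\cdot),\qquad Jw=-H-\langle X,\nabla H\rangle .
\end{equation}
Under mean curvature flow, $\partial_tH=JH$ and $\partial_tn=-\nabla H$. Thus
$\partial_tw=H-\langle X,\nabla H\rangle$, and so
\begin{equation}\label{eq:parabolic}
(\partial_t-J)H=0,\qquad(\partial_t-J)w=2H .
\end{equation}

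The next lemma is where the spectral conditions enter.

\begin{lem}\label{lem:liouville}
Let $\kappa\ge0$, and let $v$ be a smooth function on $\C\setminus\{0\}$ with
\[
J_\C v=\frac\kappa2(v+r\partial_rv),\qquad |v|\le B(r^{1-a}+\kappa r^2)
\]
for some constant $B$. Then $v=0$.
\end{lem}
\begin{proof}
Fix $j$ and put $\gamma:=\gamma_j^+$. The coefficient
$f(r):=\int_\Sigma v(r\omega)\phi_j(\omega)\dd\omega$ is
$O(r^{1-a}+\kappa r^2)$ and solves
\[
f''+\frac{m-1}rf'-\frac{\mu_j}{r^2}f=\frac\kappa2(f+rf').
\]
This equation has a regular singular point at $r=0$ with exponents
$\gamma_j^\pm$. One solution on $(0,\infty)$ is
\[
f_+(r)=\sum_{k\ge0}c_kr^{\gamma+2k},\qquad c_0=1,\qquad
c_k=\frac{\kappa(\gamma+2k-1)}{8k(k+\nu_j)}\,c_{k-1}.
\]
Every solution independent of $f_+$ is asymptotic to a nonzero multiple of
$r^{\gamma_j^-}$ as $r\to0$. Since $\gamma_j^-<1-a$, we must have $f=cf_+$.

If $\kappa=0$, then $f_+=r^\gamma$ with $\gamma>1-a$, so the bound at infinity
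forces $c=0$. Suppose $\kappa>0$. If $\gamma=1-2k$ for an integer $k\ge1$,
then $\gamma>-(m-2)/2$ gives $k<m/4$, while
\[
\mu_j=\gamma(\gamma+m-2)=(1-2k)(m-1-2k).
\]
This is excluded by (S2). Hence no $c_k$ vanishes, and the $c_k$ have the same
sign for all large $k$. So $|f_+|$ grows faster than any power of $r$, and
again $c=0$. As $j$ was arbitrary, $v=0$.
\end{proof}

\subsection{Estimating Gaussian area from the link}
We use the \emph{\L{}ojasiewicz--Simon inequality} \cite[Theorem~3]{Simon} for
the area functional at the closed minimal hypersurface $\Sigma\subset S^m$. It
provides $\theta\in(0,1/2)$, $\varepsilon_0>0$ and $C$ such that every normal
graph $\Gamma\subset S^m$ over $\Sigma$ with $C^3$ norm at most
$\varepsilon_0$ satisfies
\begin{equation}\label{eq:simon}
|\mathcal H^{m-1}(\Gamma)-\mathcal H^{m-1}(\Sigma)|^{1-\theta}
\le C\|H_\Gamma\|_{L^2(\Gamma)} .
\end{equation}
Here $H_\Gamma$ is the mean curvature of $\Gamma$ in $S^m$.

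\begin{prop}\label{prop:area}
Let $N$ be a hypersurface such that $\Gamma:=N\cap S^m$ is a normal graph over
$\Sigma$ with $C^3$ norm at most $\varepsilon_0$, and suppose $Q\le1/2$ on
$\Gamma$. Then
\[
|F(N)-F(\C)|\le C\Bigl(\sup_\Gamma Q\Bigr)^{1/(1-\theta)}
+C\int_Nr^2Q^2\rho+CG(N)^2 .
\]
\end{prop}
\begin{proof}
We may assume $G(N)<\infty$. Along $\Gamma$, put
$\beta:=|X^\top|=\sqrt{1-w^2}\ge1/2$ and $e:=X^\top/\beta$. The unit normal of
$\Gamma$ in $S^m$ is $(n-wX)/\beta$. By \eqref{eq:elliptic},
$A(e,e)=-\beta^{-1}\nabla_ew$. Therefore
\[
H_\Gamma=-\beta^{-1}\operatorname{div}_\Gamma(n-wX)
=\beta^{-1}\bigl(H+\beta^{-1}\nabla_ew+(m-1)w\bigr),
\]
and $|H_\Gamma|\le CQ$. Since $0\le1-\beta\le Q^2$ and $1/(1-\theta)<2$,
inequality \eqref{eq:simon} gives
\begin{equation}\label{eq:link}
\Bigl|\int_\Gamma\beta-\mathcal H^{m-1}(\Sigma)\Bigr|
\le C\Bigl(\sup_\Gamma Q\Bigr)^{1/(1-\theta)} .
\end{equation}

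Next regard $\rho$ as a function of $r$, and define
\[
g(r):=\int_0^1\rho(ru)u^{m-1}\dd u\quad(r<1),\qquad
g(r):=-\int_1^\infty\rho(ru)u^{m-1}\dd u\quad(r>1).
\]
On both ranges $mg+rg'=\rho$ and $|g|+|g'|/r\le C\rho$. For $r>1$ this bound
follows from $\rho(ru)\le\rho(r)e^{(1-u^2)/4}$, $u\ge1$. The jump of $g$ is
$g(1^-)-g(1^+)=c_*:=\int_0^\infty\rho(u)u^{m-1}\dd u$, and
$F(\C)=c_*\mathcal H^{m-1}(\Sigma)$. We have
$\operatorname{div}_N(gX)=\rho-g'w^2/r$. The divergence theorem on $N\cap B_1$
and on $N\setminus B_1$ thus gives
\begin{equation}\label{eq:radial}
F(N)=c_*\int_\Gamma\beta+\int_N\Bigl(\frac{g'}rw^2-gHw\Bigr).
\end{equation}
There is no term at infinity, by \eqref{eq:moments}. Since
$|H|\le|\Phi|+|w|/2$, the last integral has absolute value at most
$C\int_Nw^2\rho+CG(N)^2$. Finally, $|w|\le rQ$ holds even where $Q=1$, because
$|w|\le r$. The assertion now follows from \eqref{eq:link} and
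\eqref{eq:radial}.
\end{proof}

\section{Compactness and the weighted estimate}\label{sec:weighted}
We first show that decay of $Q$ carries closeness to $\C$ from a large scale
down to unit scale. This is the only use of (S3).

\begin{lem}\label{lem:vertex}
Let $M_i$ be hypersurfaces and let $\lambda_i\to\infty$. Suppose that
$\lambda_i^{-1}M_i\to\C$, that $\int_{M_i\cap B_b}H^2\to0$ for every $b$, and
that
\begin{equation}\label{eq:decay}
Q\le2\bigl(r^{-a}+\lambda_i^{-1-a}r\bigr)\quad\text{on }M_i\setminus\{0\}.
\end{equation}
Then $M_i\to\C$.
\end{lem}
\begin{proof}
By Allard's theorem, we may assume that $M_i$ converges to a stationary
integral varifold $V$ with bounded area ratios. We must show that $V=|\C|$.

Fix $\psi\in C_c^\infty(\R^{m+1}\setminus\{0\})$ and put
$I_i(\ell):=\int_{\ell^{-1}M_i}\psi^2$. As $\ell$ varies, $\ell^{-1}M_i$ moves
with normal speed $-w/\ell$. The first variation formula gives
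\[
\ell I_i'(\ell)=\int_{\ell^{-1}M_i}
\psi w\bigl(\psi H-2\langle D\psi,n\rangle\bigr).
\]
For $\ell\le\lambda_i$, \eqref{eq:decay} and scale invariance give
$Q\le C_\psi\ell^{-a}$ on $\ell^{-1}M_i\cap\operatorname{supp}\psi$. For
$\ell$ above some $\ell_\psi$ this bound is less than $1$, and so
$|w|+|H|\le C_\psi\ell^{-a}$ there. By Cauchy--Schwarz and the area bound,
\[
|\ell I_i'(\ell)|\le C_\psi\ell^{-a}I_i(\ell)^{1/2}
\qquad(\ell_\psi\le\ell\le\lambda_i).
\]
Integration gives
$|I_i(\ell)^{1/2}-I_i(\lambda_i)^{1/2}|\le C_\psi\ell^{-a}$. Letting
$i\to\infty$, we obtain
\begin{equation}\label{eq:blowdown}
\biggl|\Bigl(\int\psi^2\dd\|V_\ell\|\Bigr)^{1/2}
-\Bigl(\int_\C\psi^2\Bigr)^{1/2}\biggr|\le C_\psi\ell^{-a}
\qquad(\ell\ge\ell_\psi).
\end{equation}

This inequality supplies both hypotheses of (S3). First, it shows that
$\|V_\ell\|$ converges to the area measure of $\C$ away from the origin, and
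the area bound prevents mass from collecting at the origin. Every
subsequential varifold limit of $V_\ell$ is integral, so it is determined by
its weight measure. Hence $V_\ell\to|\C|$, and in particular $V\ne0$.

Second, $\Sigma$ separates $S^m$, so it is a regular level set of a smooth
function. We can therefore choose $\psi$ vanishing on $\C$ with
$|\psi|\ge\dist(\cdot,\C)$ on $\{1\le r\le2\}$. Then \eqref{eq:blowdown} gives
\[
\int_{\{\ell\le r\le2\ell\}}\frac{\dist(X,\C)^2}{1+r^2}\dd\|V\|
\le\ell^m\int\psi^2\dd\|V_\ell\|\le C\ell^{m-2a}
\qquad(\ell\ge\ell_\psi).
\]
Since $2a>m$, the right side is summable over dyadic $\ell$. By (S3),
$V=|\C|$.
\end{proof}

\begin{prop}\label{prop:weighted}
There are $\varepsilon_1>0$ and $C$ with the following property. If
$(N_s)_{0\le s\le S}$ is a rescaled flow with $d(N_s)\le\varepsilon_1$ for all
$s$, and $\delta$ is defined by \eqref{eq:delta}, then
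\begin{equation}\label{eq:weighted}
Q\le C\delta(s)\,(r^{-a}+r)\quad\text{on }N_s\setminus\{0\},
\qquad0\le s\le S .
\end{equation}
\end{prop}
\begin{proof}
Otherwise there are rescaled flows $(N^i_s)_{0\le s\le S_i}$ with
$\sup_sd(N^i_s)\to0$ and
\[
K_i:=\sup_{0\le s\le S_i}\ \sup_{N_s^i\setminus\{0\}}
\frac{Q}{\delta_i(s)(r^{-a}+r)}\longrightarrow\infty .
\]
For fixed $i$, the quotient tends to zero uniformly as $r\to0$ or
$r\to\infty$, because $Q\le1$ and $\delta_i\ge e^{-S_i/2}$. So the supremum is
attained at some $X_i\in N^i_{s_i}$. Let $\eta_i\in(0,1]$ be the value of $Q$
there and put $R_i:=1/|X_i|$, so that
\begin{equation}\label{eq:eta}
\eta_i=K_i\delta_i(s_i)\bigl(R_i^a+R_i^{-1}\bigr).
\end{equation}
We pass to a subsequence with $R_i\to R\in[0,\infty]$.

\smallskip\noindent\emph{Step 1: Rescaling.}
For $t\le0$, put
\[
\lambda_i(t):=\sqrt{R_i^2-t},\qquad
\sigma_i(t):=s_i-2\log\frac{\lambda_i(t)}{R_i},\qquad
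M^i_t:=\lambda_i(t)N^i_{\sigma_i(t)} .
\]
Then $M^i_t$ is a mean curvature flow on $[-T_i,0]$, where
$\sigma_i(-T_i)=0$. The point $x_i:=R_iX_i$ lies in $M^i_0\cap S^m$, and
$Q=\eta_i$ there. Since $(e^s\delta_i^2)'=e^sG(N^i_s)^2$, equation
\eqref{eq:eta} gives
\begin{equation}\label{eq:past}
\delta_i(\sigma_i(t))^2+\int_{\sigma_i(t)}^{s_i}G(N^i_s)^2\dd s
\le e^{s_i-\sigma_i(t)}\delta_i(s_i)^2
=\biggl(\frac{\eta_i\lambda_i(t)}{K_i(1+R_i^{1+a})}\biggr)^2 .
\end{equation}
We draw three consequences.

First, at $t=-T_i$ the left side is at least $\delta_i(0)^2=1$. Hence
$R_i^2+T_i\ge K_i^2\max\{1,R_i^2\}$, and $T_i\to\infty$.

Second, the definition of $K_i$ and the scale invariance of $Q$ give
\begin{equation}\label{eq:pointwise}
Q\le\eta_i\,\frac{\lambda_i(t)^{1+a}r^{-a}+r}{1+R_i^{1+a}}
\quad\text{on }M^i_t\setminus\{0\}.
\end{equation}
The fraction is bounded independently of $i$ on compact subsets of
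$(\R^{m+1}\setminus\{0\})\times(-\infty,0]$.

Third, a change of variables gives
\[
G(N^i_{\sigma_i(t)})^2\sigma_i'(t)
=\lambda_i^{-m}\int_{M^i_t}\Bigl(H+\frac w{2\lambda_i^2}\Bigr)^2
\rho(X/\lambda_i).
\]
Fix $b>1$. For $-b\le t\le-1/b$, the scale $\lambda_i(t)$ is comparable to
$1+R_i$, and $\rho(X/\lambda_i)$ is bounded below on $B_b$, with constants
depending on $b$. By \eqref{eq:past} and $2a>m$,
\begin{equation}\label{eq:dissipation}
\int_{-b}^{-1/b}\int_{M^i_t\cap B_b}\Bigl(H+\frac w{2\lambda_i^2}\Bigr)^2\dd t
\le C_b\frac{\eta_i^2}{K_i^2}(1+R_i)^{m-2a}=o(\eta_i^2).
\end{equation}

\smallskip\noindent\emph{Step 2: Convergence to the cone.}
We claim that, along a subsequence, $M^i_t\to\C$ for almost every $t<0$. For
each $t<0$ we know that $\lambda_i(t)^{-1}M^i_t=N^i_{\sigma_i(t)}\to\C$. If
$R<\infty$, then $\lambda_i(t)$ has a finite positive limit, and the claim
follows.

Suppose $R=\infty$. Then $w/\lambda_i^2\to0$ uniformly on bounded sets. By
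\eqref{eq:dissipation}, after passing to a subsequence, almost every $t<0$
satisfies $\int_{M^i_t\cap B_b}H^2\to0$ for all $b$. For such a $t$,
\eqref{eq:pointwise} implies \eqref{eq:decay} for large $i$, because
$\eta_i\le1$ and $\lambda_i(t)/R_i\to1$. Lemma~\ref{lem:vertex} proves the
claim.

\smallskip\noindent\emph{Step 3: The linear limit.}
By Lemma~\ref{lem:regularity}, the flows $M^i_t$ converge smoothly and with
multiplicity one to $\C$ on compact subsets of
$(\R^{m+1}\setminus\{0\})\times(-\infty,0]$. On each such set $w$, $\nabla w$
and $H$ tend to zero, so the truncation in \eqref{eq:Q} is inactive for large
$i$. Thus \eqref{eq:pointwise} bounds $w/\eta_i$ and $H/\eta_i$ locally
uniformly.

Write the flows as normal graphs over $\C$, with the induced orientation. The
pair $(w,H)/\eta_i$ solves the linear system \eqref{eq:parabolic}, whose
coefficients converge smoothly. We apply interior estimates on backward
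parabolic cylinders, first to $H/\eta_i$ and then to $w/\eta_i$. Along a
subsequence,
\[
(w,H)/\eta_i\longrightarrow(v,h)\quad\text{locally smoothly on }
(\C\setminus\{0\})\times(-\infty,0],
\]
and $x_i\to x_\infty\in\Sigma$. Since $Q=\eta_i$ at $(x_i,0)$, we have
\begin{equation}\label{eq:nonzero}
|v|+|\nabla v|+|h|=1\quad\text{at }(x_\infty,0).
\end{equation}

Fix $t<0$ and put $\kappa:=(R^2-t)^{-1}$, with $\kappa:=0$ if $R=\infty$. By
\eqref{eq:dissipation}, $h=-\kappa v/2$ at time $t$. Passing to the limit in
\eqref{eq:elliptic}, we obtain
\[
J_\C v=-h-r\partial_rh=\frac\kappa2(v+r\partial_rv).
\]
By \eqref{eq:pointwise}, $|v|\le r^{1-a}$ if $R=\infty$, and
$|v|\le C_t(r^{1-a}+r^2)$ if $R<\infty$. In both cases
Lemma~\ref{lem:liouville} gives $v=0$, and then $h=0$. This holds for every
$t<0$, and by continuity also at $t=0$, contradicting \eqref{eq:nonzero}.
\end{proof}

\section{\L{}ojasiewicz inequality, uniqueness and rigidity}\label{sec:proofs}
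\subsection{The local length estimate}
We fix $\varepsilon\in(0,\varepsilon_1]$ so small that the following holds:
whenever a rescaled flow has $d(N_\sigma)\le\varepsilon$ for
$s-1\le\sigma\le s$, the slice $N_s$ satisfies the hypotheses of
Proposition~\ref{prop:area}. Such an $\varepsilon$ exists by
Lemma~\ref{lem:regularity}, applied to the mean curvature flows
$\sqrt{1-t}\,N_{s-\log(1-t)}$, $-1\le t\le0$.

\begin{prop}\label{prop:length}
Let $(N_s)_{0\le s\le S}$ be a rescaled flow with $d(N_s)\le\varepsilon$ and
$0\le E(s)\le e^{-1}$ for all $s$. Put $Y:=E+\delta^2/2$. Then
\begin{equation}\label{eq:ode}
Y^{2(1-\theta)}\le-CY'\quad\text{for almost every $s$ with }1\le s\le S,
\end{equation}
and
\begin{equation}\label{eq:length}
\int_0^SG(N_s)\dd s\le CE(0)^\theta .
\end{equation}
The constant $C$ does not depend on $S$.
\end{prop}
\begin{proof}
Write $G=G(N_s)$ and $Z:=(G^2+\delta^2)^{1/2}$. The function $Y$ is positive
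and absolutely continuous. Since $E'=-G^2$ and $(\delta^2)'=G^2-\delta^2$,
\[
Y'=-\tfrac12Z^2 .
\]
In particular, $Y\le Y(0)\le1$.

For $s\ge1$, insert \eqref{eq:weighted} into Proposition~\ref{prop:area}. The
integral $\int_{N_s}r^2(r^{-a}+r)^2\rho$ is bounded by \eqref{eq:moments},
because $2-2a>-m$. Hence
\[
Y\le C\bigl(\delta^{1/(1-\theta)}+\delta^2+G^2\bigr).
\]
It follows that $Y^{1-\theta}\le CZ$ when $Z\le1$. The same inequality is
trivial when $Z>1$. This proves \eqref{eq:ode}, and it gives
\begin{equation}\label{eq:lojasiewicz}
G\le Z\le CY^{\theta-1}Z^2=-\frac{2C}{\theta}(Y^\theta)'
\quad\text{for almost every }s\ge1 .
\end{equation}

If $E(0)=0$, then \eqref{eq:length} follows from \eqref{eq:huisken}. Otherwise
put $L:=\log(1/E(0))\ge1$. By Cauchy--Schwarz, \eqref{eq:huisken} and
$\theta<1/2$,
\[
\int_0^{\min\{L,S\}}G\dd s\le\sqrt{LE(0)}\le CE(0)^\theta .
\]
If $S>L$, then $\delta(L)^2\le e^{-L}+E(0)=2E(0)$, so $Y(L)\le2E(0)$.
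Integrating \eqref{eq:lojasiewicz} gives
$\int_L^SG\dd s\le CY(L)^\theta\le CE(0)^\theta$.
\end{proof}

\subsection{Continuation and uniqueness}
\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:rate}]
The given tangent flow provides times $s_k\to\infty$ with $d(N_{s_k})\to0$. By
\eqref{eq:huisken}, $E$ is then nonnegative and decreases to zero. Suppose that
$E(s)\le e^{-1}$ and that $d(N_\sigma)\le\varepsilon$ for $s\le\sigma\le S$.
After a translation in time, \eqref{eq:length}, \eqref{eq:huisken} and
\eqref{eq:transport} give
\begin{equation}\label{eq:stay}
|d(N_S)-d(N_s)|+\int_s^SG(N_\sigma)\dd\sigma\le C_1E(s)^\theta ,
\end{equation}
with $C_1$ independent of $s$ and $S$.

Choose $s_0$ among the $s_k$ so large that $E(s_0)\le e^{-1}$ and
$d(N_{s_0})+C_1E(s_0)^\theta<\varepsilon$. The function $d(N_s)$ is continuous
by \eqref{eq:transport}. If $S>s_0$ were the first time at which it equals
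$\varepsilon$, then \eqref{eq:stay} would give $d(N_S)<\varepsilon$. So there
is no such time, and \eqref{eq:stay} holds whenever $s_0\le s\le S$. Taking
$S=s_k\to\infty$, we obtain
\[
d(N_s)+\int_s^\infty G(N_\sigma)\dd\sigma\le C_1E(s)^\theta
\qquad(s\ge s_0).
\]
In particular, $N_s\to\C$ as $s\to\infty$. For each $t<0$ it follows that
\[
\lambda^{-1}(M_{T+\lambda^2t}-x_0)=\sqrt{-t}\,N_{-\log(-\lambda^2t)}
\longrightarrow\C\qquad(\lambda\downarrow0).
\]
Thus every tangent flow at $(x_0,T)$ is the static cone $\C$ with multiplicity
one, which proves Theorem~\ref{thm:main}.

For the decay rate, apply Proposition~\ref{prop:length} with initial time
$s_0$. By \eqref{eq:ode}, $(Y^{2\theta-1})'\ge c>0$ for almost every
$s\ge s_0+1$. Therefore $E\le Y\le C(1+s-s_0)^{-1/(1-2\theta)}$, which
completes the proof of Theorem~\ref{thm:rate}.
\end{proof}

\subsection{Rigidity among smooth self-shrinkers}
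\begin{proof}[Proof of Corollary~\ref{cor:rigidity}]
Let $N$ be a nonempty self-shrinker with $d(N)\le\varepsilon_1$. It is a
constant rescaled flow with $G=0$, so $\delta(s)=e^{-s/2}$. Letting
$s\to\infty$ in \eqref{eq:weighted} gives $w\equiv0$. Hence $N$ is invariant
under dilations. Being a closed set and a smooth hypersurface, it is a
hyperplane. A sequence of hyperplanes cannot converge to a nonflat cone.
\end{proof}

\end{document}
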